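\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title[Size and shape of the median set]{Halfspace depth for random samples: The size and the shape of the median set}
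\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The halfspace median of a dataset in $\R^d$ is in general not a point but a convex polytope. Minsker and Shen asked how large this polytope typically is. For a Gaussian sample of size $n$ they bounded its diameter by $O_P(n^{-3/4}\log^{1/2}n)$ if $d=2$, and by $o_P(n^{-1/2})$ if $d\ge3$. We answer their question in every dimension $d\geq 2$. Both the diameter and the inradius of the median set are of exact order $1/n$ in probability, and the rescaled set converges in distribution to a simplex. The result holds for all elliptical laws with a bounded unimodal density, and for a class of asymmetric laws. More generally, the region of points whose depth is within $\varepsilon$ of the maximum has size $\varepsilon+1/n$. The proof rests on the ray basis theorem: we show that the halfspaces that cover the space at a sample median have asymptotically just $d+1$ directions. Consequences for the dimension and the robustness of the median are given.
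\end{abstract}

\maketitle

\section{Introduction: How large is the sample median set?}

The \emph{halfspace depth} \cite{Tukey,DG} of a point $x\in\R^d$ with respect to a Borel probability measure $\mu$ is
\[
D(x;\mu)=\inf_{u\in\Sph}\mu(H_{x,u}),\qquad H_{x,u}=\{y\in\R^d\colon \ip{y-x}{u}\ge0\}.
\]
A halfspace that attains the infimum is called \emph{minimizing} at $x$. The maximum depth is denoted by $\alpha^*(\mu)$, and the points that attain it are the \emph{medians} of $\mu$. Let $\mu_n$ be the empirical measure of a random sample $\bX=(X_1,\dots,X_n)$ from $\mu$. We study the regions
\[
R_n(\varepsilon)=\{x\in\R^d\colon D(x;\mu_n)\ge\alpha^*(\mu_n)-\varepsilon\},\qquad \varepsilon\ge0,
\]
and above all the \emph{sample median set} $R_n(0)$. Its barycentre is known as the Tukey median.

The location of $R_n(0)$ is well understood for elliptical $\mu$. It fluctuates on the scale $n^{-1/2}$, with a limit law given by a max--min functional of a Gaussian process \cite{Nolan,BaiHe,Masse}. Much less is known about the set itself. For $d=1$ it is a point, or a single spacing of length about $1/n$. For $d\ge2$, Pokorn\'y, Laketa and Nagy \cite{PLN} examined its dimension, and showed that for eight Gaussian points in $\R^3$ it is a point, a segment, or a solid polytope, each with positive probability. Minsker and Shen \cite[Section~1]{MS} posed the problem of finding its typical diameter. For Gaussian samples they proved in \cite[Corollary~2.3]{MS} that
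\[
\diam R_n(0)=
\begin{cases}
O_P(n^{-3/4}\log^{1/2}n)&\text{if }d=2,\\
o_P(n^{-1/2})&\text{if }d\ge3.
\end{cases}
\]
These are the best bounds known to us.

We solve the problem. In each dimension $d\geq 2$, for a class of measures that includes the Gaussian and the Student distributions, the diameter and the inradius of $R_n(\varepsilon)$ are both of exact order
\[
\varepsilon+1/n .
\]
In particular, the median set has size $1/n$, and it is full-dimensional with probability tending to one. Its limiting shape is a simplex, even when $\mu$ is spherically symmetric.

Our starting point is the ray basis theorem \cite{DG,RR}, according to which the minimizing halfspaces at a median cover $\R^d$. Laketa and Nagy \cite{LN} extended it to atomic measures and to all depth regions, and used the covering halfspaces to restrict the dimension of the median set. We make their idea quantitative. In Section~\ref{sec:ray} we show that, for a large sample, the normals of the covering halfspaces gather around $d+1$ directions in general position. This determines the shape of the deepest regions. Their size is found in Section~\ref{sec:size}, by moving a single observation across the boundaries of the covering halfspaces. No rate of Gaussian approximation enters the argument, which is why the scale $1/n$ can be reached. Section~\ref{sec:appl} collects applications. The proofs are in the appendix.

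\subsection{Preliminaries and notation}

The dimension $d\ge2$ is fixed. We write $|x|$ for the Euclidean norm, $B(x,r)$ for a closed ball, $\angle(u,v)$ for the geodesic distance in $\Sph$, and $\inrad A$ for the largest radius of a ball contained in $A$. For random variables $\xi_n$ and constants $a_n>0$, the relation $\xi_n\asymp_P a_n$ means that for each $\eta>0$ there is $C$ such that $\liminf_n\PP(a_n/C\le\xi_n\le Ca_n)\ge1-\eta$.

\smallskip\noindent\textbf{The measures.} Let $\varphi\colon[0,\infty)\to[0,\infty)$ be bounded and non-increasing, with $\int_{\R^d}\varphi(|x|)\,dx<\infty$, and let $x^*\in\R^d$. We assume throughout that $\mu$ has a density $f$ of one of the following two types.
\begin{itemize}
\item[(E)] \emph{Elliptical case.} $f(x)=\varphi(|A(x-x^*)|)$ for an invertible matrix $A$.
\item[(S)] \emph{Simplicial case.} $f(x)\le\varphi(|x-x^*|)$, and $f$ is bounded away from zero near $x^*$. There are exactly $d+1$ minimizing halfspaces at $x^*$, and the convex hull of their inner unit normals contains the origin in its interior.
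\end{itemize}
In both cases $x^*$ is a median of $\mu$. No moments are required. The uniform distribution on a simplex satisfies (S), by the equality case of Gr\"unbaum's inequality \cite{Grunbaum}.

The depth is affine invariant. We therefore assume that $x^*=0$, that $f(x)\le\varphi(|x|)$ with equality in case (E), and that $f\ge f_0>0$ on $B(0,3)$. All one-dimensional marginal densities of $\mu$ are then bounded by
\[
M=\int_{\R^{d-1}}\varphi(|w|)\,dw<\infty .
\]

\smallskip\noindent\textbf{Signed inradius.} For a continuous function $q\colon\Sph\to\R$ put
\[
F(x;q)=\min_{u\in\Sph}\bigl(q(u)-\ip{x}{u}\bigr),\qquad \rho(q)=\max_{x\in\R^d}F(x;q),
\]
and $\mathcal D(q)=\{x\colon F(x;q)\ge0\}$. The maximum exists because $F(x;q)\le\max q-|x|$. A maximizer $z$ is called a \emph{centre} of $q$. A direction $u$ is \emph{active} at $x$ if it attains the minimum in $F(x;q)$. The set $\mathcal D(q)$ is non-empty if and only if $\rho(q)\ge0$, and then $\rho(q)=\inrad\mathcal D(q)$. The functional $\rho$ is monotone, positively homogeneous, and satisfies $\rho(q+c)=\rho(q)+c$ for $c\in\R$. Hence it is $1$-Lipschitz in the supremum norm.

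\smallskip\noindent\textbf{Datasets.} For $\bx=(x_1,\dots,x_n)\in(\R^d)^n$, let $q_k(u)=q_k(u;\bx)$ be the $k$-th largest of the numbers $\ip{x_p}{u}$. Then $\mathcal D(q_k)$ is the set of points of empirical depth at least $k/n$. Write
\[
\rho_k=\rho_k(\bx)=\rho(q_k),\qquad K=K(\bx)=\max\{k\colon\rho_k\ge0\}.
\]
For the random sample we get $R_n(\varepsilon)=\mathcal D(q_{K-\lfloor n\varepsilon\rfloor})$ whenever $n\varepsilon<K$. Appending a point $y$ to $\bx$ gives a dataset $(\bx,y)$ with
\begin{equation}\label{eq:interlace}
q_{k+1}(u;\bx,y)=\min\bigl\{q_k(u;\bx),\ \max\{q_{k+1}(u;\bx),\ip{y}{u}\}\bigr\}.
\end{equation}
Thus $\rho_{k+1}(\bx)\le\rho_{k+1}(\bx,y)\le\rho_k(\bx)$, and $K(\bx,y)-K(\bx)\in\{0,1\}$.

If each data point moves by at most $t$, then $\rho_k$ changes by at most $t$. So $\rho_k$ is differentiable at almost every $\bx$. Writing $\nabla_p$ for the gradient in $x_p$, we have at such $\bx$
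\begin{equation}\label{eq:grad}
\sum_{p=1}^n|\nabla_p\rho_k(\bx)|\le1 .
\end{equation}

\section{The ray basis of a random sample}\label{sec:ray}

We use the ray basis theorem in the following form, which is the first-order optimality condition for $F$. It applies to $q_k$ at every level $k$, including the levels at which the depth region is empty.

\begin{lemma}\label{lem:ray}
A point $z$ is a centre of $q$ if and only if the halfspaces $H_{z,u}$ with $u$ active at $z$ cover $\R^d$. Equivalently, the origin lies in the convex hull of the directions active at $z$.
\end{lemma}

A covering alone does not control the diameter of $\mathcal D(q)$. If the active directions are close to a great subsphere, the region can be long and thin. The next definition excludes this. It depends on three parameters
\[
0<\kappa<1,\qquad 0<\theta\le\kappa^2/16,\qquad 0<\tau\le\kappa^3/24 .
\]

\begin{definition}
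A \emph{frame} consists of a point $o\in B(0,1)$ and directions $u_0,\dots,u_d\in\Sph$ such that $B(0,\kappa)\subseteq\conv\{u_0,\dots,u_d\}$. Its \emph{caps} are $U_i=\{u\in\Sph\colon|u-u_i|\le\theta\}$, and we set
\[
F_i(x;q)=\min_{u\in U_i}\bigl(q(u)-\ip{x}{u}\bigr).
\]
The frame \emph{pins} a continuous function $q$ if
\[
|F_i(o;q)|\le\tau\ \text{ for all }i,\qquad q(u)-\ip{o}{u}\ge6\tau/\kappa\ \text{ for all }u\notin\textstyle\bigcup_iU_i .
\]
A dataset of size $n$ is \emph{$m$-regular} if $m<K\le n-m$ and a single frame pins all $q_k$ with $|k-K|\le m$.
\end{definition}

If a frame pins two functions, it pins every continuous function between them. By \eqref{eq:interlace}, deleting a point from an $m$-regular dataset, $m\geq 1$, therefore leaves an $(m-1)$-regular dataset with the same frame. The region defined by a pinned function is close to a homothetic copy of the simplex
\[
\Delta=\{x\in\R^d\colon\ip{x}{u_i}\le1\text{ for }i=0,\dots,d\}.
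\]

\begin{lemma}\label{lem:pinned}
Let a frame pin $q$, let $z$ be a centre of $q$, and write $\rho=\rho(q)$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{pin:i} $|\rho|\le\tau$, $|z-o|\le4\tau/\kappa$, and $\mathcal D(q)\subseteq B(o,2\tau/\kappa)$.
\item\label{pin:ii} $F_i(z;q)=\rho$ for every $i$, and $\min_iF_i(x;q)\le\rho$ for every $x\in\R^d$.
\item\label{pin:iii} If $\rho\ge0$, then $\diam\mathcal D(q)\le4\rho/\kappa$ and
\[
\frac{\rho}{1+\theta/\kappa}\,\Delta\subseteq\mathcal D(q)-z\subseteq\frac{\rho}{1-\theta/\kappa}\,\Delta .
\]
\end{enumerate}
\end{lemma}

We want to show that large samples are regular. In case (S) the directions $u_i$ are supplied by $\mu$. In case (E) every halfspace with the origin on its boundary is minimizing, and the directions are selected by the sampling noise. The limit of that noise is the centred Gaussian process $G$ on $\Sph$ with continuous odd trajectories and covariance
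\begin{equation}\label{eq:cov}
\EE\,G(u)G(v)=\frac14-\frac{\angle(u,v)}{2\pi}.
\end{equation}
Call $u\in\Sph$ an \emph{$L$-lower point} of $G$ if $G(v)\ge G(u)-L\angle(u,v)$ for all $v\in\Sph$. Call it a \emph{lower point} if this holds for some $L<\infty$. Every direction active at $x$ is an $|x|$-lower point.

\begin{theorem}[\textbf{Ray basis of the limit process}]\label{thm:gauss}
Almost surely, the following statements hold.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{g:i} For each $L<\infty$, the process $G$ has finitely many $L$-lower points.
\item\label{g:ii} Any $d$ or fewer distinct lower points, no two of them antipodal, are linearly independent.
\item\label{g:iii} $G$ has a unique centre. Exactly $d+1$ directions are active at it, and their convex hull contains the origin in its interior.
\end{enumerate}
\end{theorem}

Up to scaling, $F(\cdot\,;G)$ is the limit of the empirical depth near the median. It is the random concave function whose analysis Minsker and Shen \cite{MS} named as the obstacle for $d\ge3$. The uniqueness of its maximizer is known, see \cite{MS}. Theorem~\ref{thm:gauss} shows that the function is piecewise affine on bounded sets, and that near its maximum its graph is a cone over the boundary of a simplex. Part~\ref{g:i} has a one-dimensional precursor in the piecewise linearity of the concave majorant of Brownian motion \cite{Groeneboom}. We prove it with a change of measure of the type used by Dieker and Yakir \cite{DY} for Pickands' constants.

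\begin{lemma}\label{lem:regular}
There is a constant $C_0$ and a probability space that carries random directions $u_0,\dots,u_d$ and, for each $n$, a sample $\bX$ of size $n$ from $\mu$, with the following property. For each $\eta>0$ there is $\kappa$ such that for every $\theta\le\kappa^2/16$ and all sufficiently small $\delta>0$, the choice
\begin{equation}\label{eq:choice}
m=\lfloor\delta\sqrt n\rfloor,\qquad\tau=C_0\delta/\sqrt n
\end{equation}
gives $\liminf_n\PP(\bX\text{ is $m$-regular with directions }u_0,\dots,u_d)\ge1-\eta$.
\end{lemma}

\section{Size and shape of the deepest regions}\label{sec:size}

By Lemmas~\ref{lem:pinned} and~\ref{lem:regular} it remains to estimate the inradii $\rho_{K-j}$. The next two lemmas do so for every $n$. Their constants $C$ depend only on $d$, $\kappa$, $f_0$ and $\varphi$.

Both proofs examine $\rho_k$ as a function of one observation. By \eqref{eq:grad} and exchangeability, the gradient of that function has expected length at most $1/n$. When the observation crosses the boundary of a suitable covering halfspace, however, the function changes by a fixed fraction of the gap between two consecutive inradii. So the gaps cannot be large. This use of exchangeability goes back to Efron's work on random convex hulls \cite{Efron}.

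\begin{lemma}\label{lem:upper}
For $m\ge1$ and $0\le j\le m$,
\[
\EE\bigl[\rho_{K-j}(\bX);\ \bX\text{ is $m$-regular}\bigr]\le C\,\frac{j+1}{n}.
\]
\end{lemma}

For the lower bound we reverse \eqref{eq:grad}, up to a constant. This is possible unless a data point lies very close to the median. As one observation moves, the inradii at different levels sweep non-overlapping intervals, and this limits how many of them can be near zero. The scheme is that of Wegner's estimate for eigenvalues of random operators \cite{Wegner}.

\begin{lemma}\label{lem:lower}
For $0\le j\le m-2$ and $t\ge0$,
\[
\PP\bigl(\rho_{K-j}(\bX)\le t,\ \bX\text{ is $m$-regular}\bigr)\le C\Bigl(\frac{nt}{j+1}+n\tau^d\Bigr).
\]
\end{lemma}

Together these lemmas give our main result.

\begin{theorem}[\textbf{Size and shape of the deepest regions}]\label{thm:main}
Let $d\ge2$, let $\mu$ satisfy {\rm(E)} or {\rm(S)}, and let $\varepsilon_n\ge0$ be constants with $\sup_n\varepsilon_n<\alpha^*(\mu)$.
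\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{m:i} We have
\[
\diam R_n(\varepsilon_n)\asymp_P\varepsilon_n+\frac1n\qquad\text{and}\qquad\inrad R_n(\varepsilon_n)\asymp_P\varepsilon_n+\frac1n .
\]
\item\label{m:ii} If $\varepsilon_n=o(n^{-1/2})$ and $b_n$ is the barycentre of $R_n(\varepsilon_n)$, then
\[
\frac{R_n(\varepsilon_n)-b_n}{\diam R_n(\varepsilon_n)}
\]
converges in distribution, in the Hausdorff metric, to a $d$-dimensional simplex. The law of the limit does not depend on the sequence $\varepsilon_n$.
\end{enumerate}
In particular, the sample median set satisfies $\diam R_n(0)\asymp_P1/n$.
\end{theorem}

The quotient in part~\ref{m:ii} is well defined with probability tending to one, by part~\ref{m:i}. For spherically symmetric $\mu$, the outer facet normals of the limit are the $d+1$ random directions of Theorem~\ref{thm:gauss}. In case (S) they are the inner normals of the minimizing halfspaces of $\mu$.

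The lower bound needs $d\ge2$, since for $d=1$ and odd $n$ the median is a single point. It also needs a restriction on the peak of the density.

\begin{example}
Let $f(x)$ be proportional to $|x|^{\beta-d}$ on $B(0,1)$, where $0<\beta<1/2$. Then $D(x;\mu)\le(1-|x|^\beta)/2$ for $|x|\le1$. The empirical depth is uniformly within $O_P(n^{-1/2})$ of $D(\cdot\,;\mu)$. Hence all sample medians have norm $O_P(n^{-1/(2\beta)})$, and $\diam R_n(0)=o_P(1/n)$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} gives the order of $\diam R_n(0)$. We do not prove that $n\diam R_n(0)$ converges in distribution, and we do not track how the constants depend on $d$.
\end{remark}

\section{Applications: Dimension, choice of a median, and robustness}\label{sec:appl}

\subsection{Dimension of the median set}

The lower-dimensional median sets found in \cite{PLN} become rare as the sample grows.

\begin{corollary}\label{cor:dim}
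Under {\rm(E)} or {\rm(S)}, with probability tending to one the sample median set is $d$-dimensional and contains no data point. Moreover, $\vol R_n(0)\asymp_Pn^{-d}$.
\end{corollary}

A rule for selecting one median is thus needed for most large samples. One may take the barycentre, a vertex, or a covering median in the sense of \cite[Section~4.1]{LN}. By Theorem~\ref{thm:main}, any two such rules differ by $O_P(1/n)$.

\subsection{Adversarial contamination}

Minsker and Shen \cite[Section~2.2]{MS} observed that after $\ell$ data points are replaced arbitrarily, every median of the new dataset lies in $R_n(2\ell/n)$. Indeed, the replacement changes the depth of each point by at most $\ell/n$. Theorem~\ref{thm:main} now gives the following.

\begin{corollary}\label{cor:robust}
Assume {\rm(E)} or {\rm(S)}, and let $\sup_n2\ell_n/n<\alpha^*(\mu)$. Consider all datasets obtained from $\bX$ by replacing at most $\ell_n$ points. The largest distance between a median of such a dataset and a median of $\bX$ is $O_P((\ell_n+1)/n)$.
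\end{corollary}

In particular, an adversary who sees the sample and changes one point can move the Tukey median by only $O_P(1/n)$, just as for the univariate median.

\appendix

\section{Proofs}

We first record the elementary geometry of a frame. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of the origin, so that $\sum_i\lambda_iu_i=0$ and $\sum_i\lambda_i=1$. Define the convex sets
\[
\Gamma_i=\{y\in\R^d\colon\ip{y-o}{u}\ge6\tau/\kappa\text{ for all }u\in U_i\}.
\]

\begin{lemma}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{f:i} $\max_i\ip{x}{u_i}\ge\kappa|x|$ for all $x\in\R^d$, and $\lambda_i\ge\kappa/2$ for all $i$.
\item\label{f:ii} For each non-empty proper subset $S$ of $\{0,\dots,d\}$ there is $e_S\in\Sph$ such that all $e\in B(e_S,\kappa^2/8)$ and $u\in U_i$ satisfy
\[
\ip{e}{u}\ge\kappa^2/4\ \text{ if }i\in S,\qquad\ip{e}{u}\le-\kappa^2/4\ \text{ if }i\notin S .
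\]
\item\label{f:iii} Each $y$ with $|y-o|\ge12\tau/\kappa^2$ belongs to some $\Gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim restates $B(0,\kappa)\subseteq\conv\{u_0,\dots,u_d\}$. The origin is a convex combination of $u_i$ and $-\kappa u_i$ in which $u_i$ has weight $\kappa/(1+\kappa)$, so $\lambda_i\ge\kappa/2$.

For \ref{f:ii}, put $\lambda_S=\sum_{i\in S}\lambda_i$. The map $y\mapsto(\ip{y}{u_i})_i$ is onto the hyperplane $\{t\colon\sum_i\lambda_it_i=0\}$. Hence there is $y$ with $\ip{y}{u_i}=1/\lambda_S$ for $i\in S$, and $\ip{y}{u_i}=-1/(1-\lambda_S)$ otherwise. By \ref{f:i}, $|y|\le2/\kappa^2$. The vector $e_S=y/|y|$ thus satisfies $|\ip{e_S}{u_i}|\ge\kappa^2/2$, with the required signs. Passing to $e$ and $u$ changes the inner product by at most $\kappa^2/8+\theta\le\kappa^2/4$.

For \ref{f:iii}, choose $i$ with $\ip{y-o}{u_i}\ge\kappa|y-o|$. Then $\ip{y-o}{u}\ge\kappa|y-o|/2$ on $U_i$.
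\end{proof}

We abbreviate $e_i=e_S$ for $S=\{0,\dots,d\}\setminus\{i\}$.

\subsection{Proof of Lemma~\ref{lem:ray}}

The active directions form a compact set. By separation, the two conditions in the lemma both fail exactly when some vector $e$ has $\ip{e}{u}<0$ for all active $u$. In that case $\ip{e}{\cdot}$ is bounded above by a negative constant on an open neighbourhood of the active set. Outside that neighbourhood, $q-\ip{z}{\cdot}$ exceeds $F(z;q)$ by a positive constant. So $F(z+te;q)>F(z;q)$ for small $t>0$, and $z$ is not a centre. Conversely, if $x\in H_{z,u}$ with $u$ active at $z$, then $F(x;q)\le q(u)-\ip{x}{u}\le F(z;q)$.

\subsection{Proof of Lemma~\ref{lem:pinned}}

Write $\widetilde F(x)=\min_iF_i(x;q)\ge F(x;q)$. The definition of the caps gives, for all $x,w\in\R^d$,
\begin{equation}\label{eq:linear}
\bigl|F_i(x+w;q)-F_i(x;q)+\ip{w}{u_i}\bigr|\le\theta|w| .
\end{equation}
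With Lemma~\ref{lem:frame}\ref{f:i} we obtain
\begin{equation}\label{eq:decay}
\widetilde F(o)\ge-\tau,\qquad\widetilde F(x)\le\tau-\kappa|x-o|/2 .
\end{equation}
For directions outside the caps,
\begin{equation}\label{eq:off}
q(u)-\ip{x}{u}\ge2\tau\qquad\text{if }|x-o|\le4\tau/\kappa\text{ and }u\notin\textstyle\bigcup_iU_i .
\end{equation}
Hence on $B(o,4\tau/\kappa)$ we have $F(\cdot\,;q)=\widetilde F$, and all active directions lie in the caps. Outside this ball both functions are smaller than $-\tau$. It follows that they have the same maximum and the same maximizers, and that $\mathcal D(q)=\{\widetilde F\ge0\}$. Together with \eqref{eq:decay}, this proves part~\ref{pin:i} and the second claim of part~\ref{pin:ii}.

Clearly $F_i(z;q)\geq\rho$. If $F_i(z;q)>\rho$, then no direction active at $z$ lies in $U_i$. All active directions then have a positive inner product with $e_i$, contrary to Lemma~\ref{lem:ray}. This completes part~\ref{pin:ii}.

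Let $N(w)=\max_i\ip{w}{u_i}\ge\kappa|w|$ be the gauge of $\Delta$. By \eqref{eq:linear} and part~\ref{pin:ii},
\[
\bigl|\widetilde F(z+w)-\rho+N(w)\bigr|\le(\theta/\kappa)N(w).
\]
This yields the inclusions in part~\ref{pin:iii}. The bound on the diameter follows from $\Delta\subseteq B(0,1/\kappa)$.

\subsection{Proof of Theorem~\ref{thm:gauss}}

\textbf{Part~\ref{g:i}.} Let $T\subset\Sph$ be finite. Let $N_L(T)$ be the number of points $u\in T$ that minimize $G+L\angle(u,\cdot)$ over $T$. By \eqref{eq:cov}, weighting the law of $G$ by the probability density $\exp(-2\pi LG(u)-\pi^2L^2/2)$ adds the function $L\angle(u,\cdot)-\pi L/2$ to $G$. The minimizer of $G$ over $T$ is almost surely unique, since $G(u)-G(v)$ has positive variance for $u\neq v$. Therefore
\begin{align*}
\EE N_L(T)&=\sum_{u\in T}\EE\bigl[\exp(-2\pi LG(u)-\pi^2L^2/2);\ u\text{ minimizes $G$ over }T\bigr]\\
&\le\EE\exp\bigl(2\pi L\max|G|\bigr).
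\end{align*}
The last expression is finite by Fernique's theorem, and does not depend on $T$.

Take finite sets $T_\nu$ that are $1/\nu$-dense in $\Sph$. Let $u$ be an $L$-lower point, and let $v_\nu$ minimize $G+(L+1)\angle(u,\cdot)$ over $T_\nu$. By the triangle inequality, $v_\nu$ is counted in $N_{L+1}(T_\nu)$. By the continuity of $G$,
\[
\angle(u,v_\nu)\le G(v_\nu)+(L+1)\angle(u,v_\nu)-G(u)\longrightarrow0 .
\]
So the number of $L$-lower points is at most $\liminf_\nu N_{L+1}(T_\nu)$, which is almost surely finite by Fatou's lemma. It suffices to apply this to integer $L$.

In particular, the set $\mathcal L$ of all lower points is almost surely countable. As $G$ is bounded, $u\in\mathcal L$ if and only if
\[
\liminf_{v\to u}\frac{G(v)-G(u)}{\angle(u,v)}>-\infty .
\]
Membership in $\mathcal L$ is thus a local property, and $\mathcal L$ does not change when a Lipschitz function is added to $G$.

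\textbf{Part~\ref{g:ii}.} We first remove the long-range dependence of $G$. Let $W$ be Gaussian white noise on $\Sph$ whose control measure is the uniform probability measure $\sigma$. The process $u\mapsto\frac12\int\sign\ip{u}{x}\,W(dx)$ has covariance \eqref{eq:cov}. By the Funk--Hecke theorem, an integral kernel that depends only on $\ip{u}{x}$ acts as a scalar multiplier on the spherical harmonics of each degree $\ell$. For the kernel $\frac12\sign\ip{u}{x}$ the multipliers vanish for even $\ell$. For odd $\ell$ they are those of the hemispherical transform, and their absolute values equal
\begin{equation}\label{eq:mult}
c_d\,\frac{\Gamma(\ell/2)}{\Gamma((\ell+d)/2)}=c_d'\int_0^1s^{\ell-1}(1-s^2)^{d/2-1}\,ds
\end{equation}
with constants $c_d,c_d'>0$, see \cite[Section~3.4]{Groemer} or \cite{Rubin}. The Poisson kernel $P_s(t)=(1-s^2)(1-2st+s^2)^{-d/2}$ has multipliers $s^\ell$. Consequently, the integrable kernel
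\[
\psi(t)=\frac{c_d'}2\int_0^1\frac{P_s(t)-P_s(-t)}{s}\,(1-s^2)^{d/2-1}\,ds
\]
has multipliers \eqref{eq:mult} for odd $\ell$, and zero for even $\ell$. By Parseval's identity $\psi(\ip{u}{\cdot})\in L^2(\sigma)$, and we may represent
\[
G(u)=\int\psi(\ip{u}{x})\,W(dx).
\]
Since $1-2st+s^2\ge1-t^2$, differentiation under the integral sign shows that $\psi$ is infinitely differentiable on $(-1,1)$.

Let $A,B\subset\Sph$ be open sets such that $A\cup(-A)$ has geodesic distance greater than $2r>0$ from $B$. Take a smooth function $\chi$ that equals $1$ near $\pm1$ and vanishes on $[-\cos r,\cos r]$. Split $G=G_1+G_2$ according to $\psi=\chi\psi+(1-\chi)\psi$. The second kernel is smooth on $[-1,1]$, so $G_2$ has smooth trajectories, and $\mathcal L$ is also the set of lower points of $G_1$. The restrictions of $G_1$ to $A$ and to $B$ use $W$ on disjoint sets. By locality, $\mathcal L\cap A$ and $\mathcal L\cap B$ are independent.

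The set $\mathcal L$ is countable and its law is rotation invariant. Applying an independent uniform rotation, we see that $\mathcal L$ almost surely avoids any fixed $\sigma$-null set. The linear spans of at most $d-1$ points of $\mathcal L\cap B$ cover only a $\sigma$-null set. By independence, almost surely none of these spans meets $\mathcal L\cap A$.

This conclusion holds simultaneously for all pairs $A,B$ as above that are finite unions of sets from a countable base. Suppose that the points in part~\ref{g:ii} were linearly dependent. One of them would lie in the span of the others. Choosing $A$ around that point and $B$ around the others gives a contradiction.

\textbf{Part~\ref{g:iii}.} Let $z$ be a centre of $G$. The function $G-\ip{z}{\cdot}$ is odd, and by part~\ref{g:i} it is not identically zero. Its minimum is therefore negative, and no two active directions are antipodal. By Lemma~\ref{lem:ray} and Carath\'eodory's theorem, the origin is a convex combination, with positive weights, of at most $d+1$ active directions. By part~\ref{g:ii} this combination has exactly $d+1$ terms $u_0,\dots,u_d$, any $d$ of which are linearly independent. So the origin is interior to their convex hull. Any centre $z'$ satisfies $\ip{z'-z}{u_i}\le0$ for all $i$, which forces $z'=z$.

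Suppose that there is a further active direction $u_{d+1}$. Let $(\beta_i)$ be the unique affine dependence of $u_0,\dots,u_{d+1}$ with $\beta_{d+1}=1$. On these points $G$ agrees with an affine function, so
\begin{equation}\label{eq:dep}
\sum_{i=0}^{d+1}\beta_iG(u_i)=0 .
\end{equation}
Fix an orthonormal basis of the odd spherical harmonics. Its span is dense in the odd continuous functions, and the points $\pm u_i$ are all distinct. Hence some element $Y$ of the basis satisfies
\begin{equation}\label{eq:Y}
\sum_{i=0}^{d+1}\beta_iY(u_i)\ne0 .
\end{equation}
Each fixed $Y$ is an eigenfunction of the covariance operator of $G$, with a positive eigenvalue by \eqref{eq:mult}. Thus $G=\xi Y+G'$, where $\xi$ is a non-degenerate Gaussian variable independent of $G'$. The countable set $\mathcal L$ is determined by $G'$. Given $G'$, each tuple of points of $\mathcal L$ that satisfies \eqref{eq:Y} satisfies \eqref{eq:dep} for only one value of $\xi$. There are countably many tuples and countably many $Y$, so almost surely $u_{d+1}$ does not exist.

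\subsection{Proof of Lemma~\ref{lem:regular}}

Halfspaces, open or closed, form a Vapnik--Chervonenkis class. Hence the process $\sqrt n(\mu_n-\mu)$ indexed by halfspaces converges weakly to a Brownian bridge, and is asymptotically equicontinuous with respect to the $\mu$-measure of the symmetric difference \cite[Chapters~2.5 and~2.6]{VW}. In particular,
\begin{equation}\label{eq:En}
E_n=\sup_{x,u}|\mu_n(H_{x,u})-\mu(H_{x,u})|=O_P(n^{-1/2}),\qquad|K/n-\alpha^*(\mu)|\le E_n .
\end{equation}

\textbf{Case (E).} The density of $\ip{X_1}{u}$ does not depend on $u$. By monotone convergence it is continuous at $0$, with value $M$. Put $G_n(u)=\sqrt n(\mu_n(H_{0,u})-1/2)$; this process converges weakly to $G$. Uniformly in $u$ and in bounded $t$,
\[
\sqrt n\Bigl(\mu_n\{x\colon\ip{x}{u}\ge t/\sqrt n\}-\tfrac12\Bigr)=G_n(u)-Mt+o_P(1).
\]
The halfspace on the left contains at least $k$ data points if and only if $\sqrt n\,q_k(u)\ge t$. So for each fixed $L$,
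\begin{equation}\label{eq:quantile}
M\sqrt n\,q_k(u)=G_n(u)+\frac{n/2-k}{\sqrt n}+o_P(1)
\end{equation}
uniformly in $u$ and in $|k-n/2|\le L\sqrt n$. In particular, $M\sqrt n\,q_{\lceil n/2\rceil}$ converges in distribution to $G$ in the space of continuous functions on $\Sph$. By Skorokhod's theorem we can construct the samples and $G$ on one probability space so that this convergence is almost sure. Then \eqref{eq:quantile} holds with $G$ in place of $G_n$. Applying $\rho$ to both sides shows that $(K-n/2)/\sqrt n\to\rho(G)$ in probability.

Let $z$ and $u_0,\dots,u_d$ be the centre and the active directions from Theorem~\ref{thm:gauss}. The function $\widetilde G=G-\ip{z}{\cdot}-\rho(G)$ is non-negative and vanishes only at the $u_i$. With $o=z/(M\sqrt n)$ we get, uniformly in $u$ and in $|k-K|\le\sqrt n$,
\begin{equation}\label{eq:local}
M\sqrt n\,\bigl(q_k(u)-\ip{o}{u}\bigr)=\widetilde G(u)+\frac{K-k}{\sqrt n}+o_P(1).
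\end{equation}
Choose $\kappa$ so that $B(0,\kappa)\subseteq\conv\{u_0,\dots,u_d\}$ with probability at least $1-\eta/2$. Given $\theta$, for all small $\delta$ we have $\widetilde G\ge14\delta/\kappa$ outside the caps with probability at least $1-\eta/2$. With probability tending to one, $|o|\le1$ and the right-hand side of \eqref{eq:local} is within $2\delta$ of $\widetilde G(u)$ for all $u$ and all $|k-K|\le m$. When these three events occur, the sample is $m$-regular with $C_0=2/M$.

\textbf{Case (S).} Let $u_i$ be the inner normals of the minimizing halfspaces at the origin, and choose $\kappa$ with $B(0,\kappa)\subseteq\conv\{u_0,\dots,u_d\}$. Fix $\theta$. The function $\Psi(u,s)=\mu\{x\colon\ip{x}{u}\ge s\}$ is continuous, and $f\geq f_0$ near the origin. By compactness, for a small enough constant $\tau_0\in(0,\kappa^3/24]$,
\[
\max_i\Psi(u_i,\tau_0)<\alpha^*(\mu)<\min\Bigl\{\inf_{u\in\Sph}\Psi(u,-\tau_0),\ \inf_{u\notin\bigcup_iU_i}\Psi(u,6\tau_0/\kappa)\Bigr\}.
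\]
By \eqref{eq:En}, with probability tending to one the frame $(0;u_0,\dots,u_d)$ pins all $q_k$ with $|k-K|\le m$, with $\tau_0$ in place of $\tau$. We now move the base point of the frame to a centre $o$ of $q_K$. Lemma~\ref{lem:pinned} gives $|o|\le1$ and $F_i(o;q_K)=\rho_K\in[0,\tau_0]$. By \eqref{eq:off}, outside the caps we have $q_k-\ip{o}{\cdot}\ge2\tau_0\ge6\tau/\kappa$ for large $n$.

There is $c>0$ such that each slab $\{x\colon s<\ip{x}{u}<s+w\}$ with $|s|\le2$ and $w\le1/2$ has $\mu$-mass at least $cw$. Take $C_0=6/c$. By asymptotic equicontinuity, with probability tending to one each such slab of width $\tau/2$ contains at least $2\delta\sqrt n>m$ data points. For every $u\in U_i$, at least $K$ data points satisfy $\ip{X_p-o}{u}\ge\rho_K$. For some $u\in U_i$, fewer than $K$ of them satisfy the strict inequality. Adding or removing a slab, we obtain
\[
\rho_K-\tau/2\le F_i(o;q_{K+m})\le F_i(o;q_{K-m})\le\rho_K+\tau/2 .
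\]
Finally, Lemma~\ref{lem:pinned}\ref{pin:ii} gives $0>\rho_{K+1}\ge\min_iF_i(o;q_{K+1})\ge\rho_K-\tau/2$. Hence $0\le\rho_K<\tau/2$, and $|F_i(o;q_k)|\le\tau$ for all $|k-K|\le m$.

\subsection{Proof of Lemma~\ref{lem:upper}}

\textbf{Part (I): One gap.} Fix an $m$-regular dataset $\bx$, a frame for it, and a level $k$ with $K-m\le k\le K$. Put $h(y)=\rho_{k+1}(\bx,y)$. We claim that
\begin{equation}\label{eq:gap}
\rho_k(\bx)-\rho_{k+1}(\bx)\le C\int_{\R^d}|\nabla h(y)|f(y)\,dy .
\end{equation}
Below, $q_k$, $q_{k+1}$, $\rho_k$ and $\rho_{k+1}$ refer to $\bx$, and $q^y=q_{k+1}(\cdot\,;\bx,y)$. By \eqref{eq:interlace} the frame pins $q^y$ for every $y$. Let $z$ be a centre of $q_k$, so that $F_i(z;q_k)=\rho_k$ for all $i$. Set
\[
\gamma_i=\rho_k-F_i(z;q_{k+1})\ge0,\qquad\gamma=\max_i\gamma_i .
\]
By Lemma~\ref{lem:pinned}\ref{pin:ii}, $\rho_k-\rho_{k+1}\le\gamma$.

For a non-empty proper subset $S$ of $\{0,\dots,d\}$, consider a point $y$ of the ball $B_S=B(o+e_S,\kappa^2/8)\subseteq B(0,3)$. Recall that $\kappa^2/4\ge6\tau/\kappa$. If $i\in S$, then $\ip{y-z}{u}\ge2\tau>\rho_k$ on $U_i$, and \eqref{eq:interlace} gives $F_i(z;q^y)=\rho_k$. If $i\notin S$, then $\ip{y-o}{u}<-\tau\le q_{k+1}(u)-\ip{o}{u}$ on $U_i$. In that case $q^y=q_{k+1}$ on $U_i$, and $F_i(z;q^y)=\rho_k-\gamma_i$.

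Let $z-w$ be a centre of $q^y$. Lemma~\ref{lem:pinned}\ref{pin:ii} and \eqref{eq:linear} give
\begin{equation}\label{eq:compare}
\bigl|F_i(z;q^y)-h(y)+\ip{w}{u_i}\bigr|\le\theta|w|\qquad\text{for all }i .
\end{equation}
Choose $i$ with $\ip{w}{u_i}\ge\kappa|w|$. Since $h(y)\le\rho_k$ and $F_i(z;q^y)\ge\rho_k-\gamma$, we get $|w|\le2\gamma/\kappa$. Averaging \eqref{eq:compare} with the weights $\lambda_i$ removes the inner products, and yields
\[
\Bigl|h(y)-\rho_k+\sum_{i\notin S}\lambda_i\gamma_i\Bigr|\le\frac{2\theta\gamma}{\kappa}\le\frac{\kappa\gamma}8\qquad\text{for }y\in B_S .
\]
Relabel the directions so that $\gamma_0=\gamma$. Take $S=\{1\}$ and $S'=\{0,1\}$; both are proper subsets because $d\ge2$. With $v=e_{S'}-e_S$, every $y\in B_S$ satisfies
\[
h(y+v)-h(y)\ge\lambda_0\gamma-\kappa\gamma/4\ge\kappa\gamma/4 .
\]
The segments from $y$ to $y+v$ have length at most $2$ and stay in $B(0,3)$. Integrating over $y\in B_S$, we obtain
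\[
\frac{\kappa\gamma}4\vol(B_S)\le2\int_{B(0,3)}|\nabla h(y)|\,dy\le\frac2{f_0}\int_{\R^d}|\nabla h(y)|f(y)\,dy .
\]
This proves \eqref{eq:gap}.

\textbf{Part (II): Exchangeability.} Let $\bX'=(\bX,X_{n+1})$ be a sample of size $n+1$, and write $K'=K(\bX')\in\{K,K+1\}$. Sum \eqref{eq:gap} over $k=K-j,\dots,K$. As $\rho_{K+1}<0$, the left-hand sides add up to more than $\rho_{K-j}$. The levels $k+1$ belong to the set $I=\{K'-j,\dots,K'+1\}\cap\{1,\dots,n+1\}$, which is a symmetric function of $\bX'$. By \eqref{eq:grad},
\begin{align*}
\EE\bigl[\rho_{K-j}(\bX);\ \bX\text{ is $m$-regular}\bigr]&\le C\,\EE\sum_{l\in I}|\nabla_{n+1}\rho_l(\bX')|\\
&=\frac{C}{n+1}\,\EE\sum_{l\in I}\sum_{p=1}^{n+1}|\nabla_p\rho_l(\bX')|\le C\,\frac{j+2}{n+1}.
\end{align*}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

\textbf{Part (I): Moving the data.} Suppose that a frame pins $q_k(\cdot\,;\bx)$. Let $c\ge0$ and $v_1,\dots,v_n\in\R^d$ be such that, for all $p$ and $i$,
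\[
x_p\in\Gamma_i\qquad\text{or}\qquad\ip{v_p}{u}\ge c\ \text{ for all }u\in U_i .
\]
We claim that for all small $s>0$,
\begin{equation}\label{eq:move}
\rho_k(x_1+sv_1,\dots,x_n+sv_n)\ge\rho_k(\bx)+cs .
\end{equation}
Let $z$ be a centre of $q_k$, recall that $\rho_k=\rho_k(\bx)\le\tau$, and let $s(c+\max_p|v_p|)\le\tau$. It is enough to find, for each $u\in\Sph$, at least $k$ indices $p$ with
\begin{equation}\label{eq:count}
\ip{x_p+sv_p-z}{u}\ge\rho_k+cs .
\end{equation}
Any $p$ with $\ip{x_p-z}{u}\ge2\tau$ satisfies \eqref{eq:count}. If $u$ is outside the caps, there are at least $k$ such indices by \eqref{eq:off}. If $u\in U_i$, take $k$ indices with $\ip{x_p-z}{u}\ge\rho_k$. Those with $x_p\in\Gamma_i$ have $\ip{x_p-z}{u}\ge2\tau$, and the others have $\ip{v_p}{u}\ge c$. All of them satisfy \eqref{eq:count}, which proves \eqref{eq:move}.

\textbf{Part (II): Data points near the median.} Let $\mathcal N$ be the event that some $X_p$ lies within distance $14\tau/\kappa^2$ of the Tukey median of the other $n-1$ points. That median is independent of $X_p$, and $f\le\varphi(0)$. Hence
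\begin{equation}\label{eq:near}
\PP(\mathcal N)\le Cn\tau^d .
\end{equation}
Let $\mathcal E$ be the event that $\bX$ is $m$-regular and $\mathcal N$ does not occur. On $\mathcal E$, every sample with one point deleted is $(m-1)$-regular with the frame of $\bX$. Its median set lies in $B(o,2\tau/\kappa)$ by Lemma~\ref{lem:pinned}\ref{pin:i}. Therefore
\begin{equation}\label{eq:far}
|X_p-o|\ge12\tau/\kappa^2\qquad\text{for all }p .
\end{equation}
By Lemma~\ref{lem:frame}\ref{f:iii}, each $X_p$ lies in some $\Gamma_{i(p)}$. Apply \eqref{eq:move} with $v_p=e_{i(p)}$ and $c=\kappa^2/4$. Almost surely on $\mathcal E$,
\[
\sum_{p=1}^n|\nabla_p\rho_k(\bX)|\ge\kappa^2/4\qquad\text{for }|k-K|\le m .
\]
Let $J_k$ be the indicator of the event $\mathcal E\cap\{K-m+2\le k\le K\}\cap\{\rho_k(\bX)\le t\}$. It is a symmetric function of the sample, so
\begin{equation}\label{eq:sym}
\EE\sum_kJ_k\le\frac{4n}{\kappa^2}\,\EE\sum_kJ_k\,|\nabla_n\rho_k(\bX)| .
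\end{equation}

\textbf{Part (III): Integration over one observation.} Condition on $(X_1,\dots,X_{n-1})=\bx$, and put $h_k(y)=\rho_k(\bx,y)$. All $J_k$ vanish unless $\bx$ is $(m-1)$-regular. Assume that it is, and fix a frame for $\bx$. If $J_k=1$, then $0\le h_k(X_n)\le t$ and
\begin{equation}\label{eq:range}
K(\bx)-m+2\le k\le K(\bx)+1 .
\end{equation}
Moreover, $\mathcal N$ does not occur, so $X_n\in\bigcup_i\Gamma_i$ as in Part (II). By \eqref{eq:interlace}, for $k$ in the range \eqref{eq:range} the frame pins $q_k(\cdot\,;\bx,y)$ for every $y$.

Let $y\in\Gamma_i$. Apply \eqref{eq:move} with $c=0$, moving only the last point, in any direction $e\in B(e_i,\kappa^2/8)$. This shows that the Lipschitz function $h_k$ is non-decreasing in the direction $e_i$ within the convex set $\Gamma_i$. It also shows that $\ip{\nabla h_k}{e}\ge0$ for all these $e$, that is,
\[
|\nabla h_k|\le8\kappa^{-2}\ip{\nabla h_k}{e_i}\qquad\text{almost everywhere in }\Gamma_i .
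\]
Consider the intersection of $\Gamma_i$ with a line $w+\R e_i$, where $w\perp e_i$. On it, $h_k$ is monotone and takes values in $[\rho_k(\bx),\rho_{k-1}(\bx)]$. The integral of the derivative of $h_k$ over the part where $0\le h_k\le t$ is therefore at most the length of $[0,t]\cap[\rho_k(\bx),\rho_{k-1}(\bx)]$. The sum of these lengths over $k$ is at most $t$. On the whole line we have $f\le\varphi(|w|)$. Integration over $w$ gives
\[
\sum_k\int_{\Gamma_i\cap\{0\le h_k\le t\}}|\nabla h_k(y)|f(y)\,dy\le8\kappa^{-2}Mt ,
\]
where $k$ runs over \eqref{eq:range}. Summing over $i$ and using \eqref{eq:sym}, we get
\[
\EE\sum_kJ_k\le32(d+1)\kappa^{-4}Mnt .
\]
On $\mathcal E$, the inequality $\rho_{K-j}\le t$ implies $\sum_kJ_k\ge j+1$. Markov's inequality and \eqref{eq:near} finish the proof.

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Part~\ref{m:i}.} An invertible affine map changes diameters and inradii by bounded factors, so our normalization of $\mu$ is harmless. Fix $\eta>0$. Take $\kappa$ from Lemma~\ref{lem:regular}, $\theta=\kappa^2/16$, and $m$ and $\tau$ as in \eqref{eq:choice}. Since $d\ge2$, we have $n\tau^d\le(C_0\delta)^d$. Choose $\delta$ so small that Lemma~\ref{lem:regular} applies, and that the term $Cn\tau^d$ in Lemma~\ref{lem:lower} is at most $\eta$.

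By Lemmas~\ref{lem:upper} and~\ref{lem:lower} and Markov's inequality, there is $C_1$ with the following property. For all large $n$ and each $0\le j\le m-2$, with probability at least $1-5\eta$ the sample is $m$-regular and
\begin{equation}\label{eq:two}
\frac{j+1}{C_1n}\le\rho_{K-j}\le\frac{C_1(j+1)}n .
\end{equation}
Put $j_n=\lfloor n\varepsilon_n\rfloor$. For those $n$ with $j_n\le m-2$, the required bounds follow from \eqref{eq:two} and Lemma~\ref{lem:pinned}\ref{pin:iii}.

For the remaining large $n$ we have $\varepsilon_n\ge\delta/(2\sqrt n)$, and a comparison with the population depth suffices. There is $c>0$ such that
\[
\alpha^*(\mu)-M|x|\le D(x;\mu)\le\alpha^*(\mu)-c\min\{|x|,1\}.
\]
The first inequality follows from the bound on the marginal densities. For the second, use $f\ge f_0$ on $B(0,3)$ and the halfspace $H_{x,u}$, where $u=x/|x|$ in case (E), and $u$ is a direction $u_i$ with $\ip{x}{u_i}\ge\kappa|x|$ in case (S). By \eqref{eq:En},
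\[
\{D(\cdot\,;\mu)\ge\alpha^*(\mu)-\varepsilon_n+2E_n\}\subseteq R_n(\varepsilon_n)\subseteq\{D(\cdot\,;\mu)\ge\alpha^*(\mu)-\varepsilon_n-2E_n\}.
\]
As $\sup_n\varepsilon_n<\alpha^*(\mu)$, the set on the right lies in a fixed ball with probability tending to one. On that event,
\[
\diam R_n(\varepsilon_n)\le C(\varepsilon_n+E_n),\qquad\inrad R_n(\varepsilon_n)\ge\max\Bigl\{\frac{\varepsilon_n-2E_n}{M},\ \rho_{K-m+2}\Bigr\}.
\]
The first bound is $O_P(\varepsilon_n)$. In the second, the first term is at least $\varepsilon_n/(2M)$ if $\varepsilon_n\ge4E_n$. If $\varepsilon_n<4E_n=O_P(n^{-1/2})$, we use the other term. By \eqref{eq:two} it exceeds a positive multiple of $n^{-1/2}$ with probability at least $1-5\eta$. Since $\eta$ was arbitrary and $2\inrad\le\diam$, part~\ref{m:i} follows.

\textbf{Part~\ref{m:ii}.} Work on the probability space of Lemma~\ref{lem:regular}, and let $\Delta$ be the simplex given by its directions $u_i$. Let $z_n$ be a centre of $q_{K-j_n}$. For each fixed $\delta$ we have $j_n\le m$ for large $n$. By part~\ref{m:i}, $\rho_{K-j_n}>0$ with probability tending to one. In Lemma~\ref{lem:regular}, $\theta$ can be taken arbitrarily small once $\eta$ and $\kappa$ are fixed. Lemma~\ref{lem:pinned}\ref{pin:iii} therefore gives
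\[
\frac{R_n(\varepsilon_n)-z_n}{\rho_{K-j_n}}\longrightarrow\Delta\qquad\text{in probability}.
\]
Invertible linear maps, the barycentre and the diameter are continuous on convex bodies with non-empty interior. The claim follows, for the normalized measure and for the original one.

\subsection{Proof of Corollary~\ref{cor:dim}}

The claims about the dimension and the volume follow from Theorem~\ref{thm:main}\ref{m:i} with $\varepsilon_n=0$. On the event $\mathcal E$ of Section~\ref{sec:lower}, the median set lies in $B(o,2\tau/\kappa)$, so by \eqref{eq:far} it contains no data point. By Lemma~\ref{lem:regular} and \eqref{eq:near}, the parameters can be chosen so that $\liminf_n\PP(\mathcal E)$ is arbitrarily close to one.

\end{document}
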